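\documentclass{ws-ijgmmp}

\begin{document}

\title{NONLINEAR STABILITY OF MINKOWSKI SPACE IN GRAVITY OF ARBITRARY ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find a necessary and sufficient condition for nonlinear stability of Minkowski space under expanding Bianchi I perturbations in theories with Lagrangian $f(R)+\sum_k\alpha_kR\Box^kR+\beta C_{abcd}C^{abcd}$. The field equations may have arbitrarily high order and are assumed regular at flat space. Stability holds exactly when all $\alpha_k$ and $\beta$ vanish and the theory is either General Relativity or has $f'(0)f''(0)>0$. The proof covers all masses, including repeated and resonant ones. In $f(R)+\alpha R\Box R$ gravity with $\alpha\neq0$, Minkowski space is never asymptotically stable even under isotropic perturbations. This disproves a criterion obtained earlier from a limit of de Sitter solutions. Nevertheless, if $\beta=0$ and the scalar masses are real, distinct and non-resonant, an open set of solutions tends to Minkowski space with a dust-like expansion law.
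\end{abstract}

\section{Introduction}

Both the accelerated expansion of the Universe \cite{Riess,Perlmutter} and quantum corrections to the Einstein--Hilbert action motivate theories of gravity with higher derivatives. A wide family of them is given by the vacuum action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[f(R)+\sum_{k=1}^{n-1}\alpha_kR\Box^kR+\beta C_{abcd}C^{abcd}\Big],
\label{action}
\end{equation}
where $C_{abcd}$ is the Weyl tensor and $f$ is smooth, with $f(0)=0$ and $f'(0)\neq0$. A constant factor of either sign does not affect the vacuum equations, so we put $f'(0)=1$. We assume that the equations do not lose order at flat space. This means that $n\geq2$ and $\alpha_{n-1}\neq0$, or $n=1$ and $f''(0)\neq0$, or $f(R)=R$ with no $\alpha_k$, which we count as $n=0$. The theory then has $n$ scalar modes, whose squared masses are the roots of
\begin{equation}
P(\lambda)=1-3f''(0)\lambda-6\sum_k\alpha_k\lambda^{k+1}.
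\label{P}
\end{equation}
For $n\geq2$ these modes include a ghost or a tachyon \cite{GSS,Schmidt,Holdom}, and for $\beta\neq0$ there is a spin-2 ghost \cite{Stelle}. A ghost alone does not prove instability. Some interacting systems with a ghost are stable \cite{DMV}, and the expansion of the Universe damps ghost oscillations as well as ordinary ones.

Without tachyons, all eigenvalues of the cosmological equations at the Minkowski point lie on the imaginary axis, so linearization does not decide stability. For $f=R+\alpha R^2$ the late-time oscillations go back to \cite{Starobinsky} and were studied with normal forms in \cite{Miritzis}. Rendall \cite{Rendall} proved late-time expansions for the related Einstein-scalar field system. LeFloch and Ma \cite{LM} proved stability in $f(R)$ gravity for asymptotically flat data, a class which does not contain cosmological perturbations.

Tretyakov \cite{Tretyakov} added a cosmological constant, found the eigenvalues at the resulting de Sitter point and let $\Lambda\to0$. He concluded that Minkowski space is asymptotically stable in an expanding Universe for $f(R)$ gravity with $f'>0$, $f''>0$. For isotropic perturbations in $f(R)+\alpha R\Box R$ gravity with $\alpha>0$ he obtained, without normalizing $f'(0)$, the stability conditions
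\begin{equation}
f'(0)<0,\qquad f''(0)<0,\qquad 3f'(0)+f''(0)^2/\alpha>0.
\label{old}
\end{equation}
Stability need not survive such a limit, and we shall see that this second conclusion is false. Later work includes fixed point analyses of $f(R,\Box R)$ cosmology \cite{CRL}, numerical recollapsing and bouncing solutions of sixth order gravity \cite{AAMP}, and numerical Bianchi I solutions with the Weyl term \cite{Salvio,RCS}. We know of no earlier necessary and sufficient nonlinear criterion for the family (\ref{action}).

We use the Bianchi I metric and the notation
\begin{equation}
\begin{array}{c}
g_{ab}={\rm diag}(-1,a_1^2,a_2^2,a_3^2),\qquad v=a_1a_2a_3,\\[4pt]
\theta=\dot v/v=3H,\qquad \sigma_i=\dot a_i/a_i-\theta/3 .
\end{array}
\label{metric}
\end{equation}
Isotropic perturbations are those with $\sigma\equiv0$. Let $z$ denote the Cauchy data: $\theta$, $\sigma$, the scalars $R,\dots,\Box^{n-1}R$ with their first time derivatives, and for $\beta\neq0$ also $\dot\sigma,\ddot\sigma$. We call Minkowski space {\it stable} if for every $\varepsilon>0$ there is $\delta>0$ such that each solution with $|z(0)|<\delta$ and $\theta(0)>0$ exists and obeys $|z(t)|<\varepsilon$ for all $t\geq0$. It is {\it asymptotically stable} if, in addition, all such solutions with small enough data tend to $z=0$.

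Our main result is that stability holds if and only if $\beta=0$ and either $n=0$, or $n=1$ and $f''(0)>0$. The essential new step is the proof of instability for every $n\geq2$. Section 2 sets up the dynamical system and the method. Section 3 treats $f(R)$ gravity, Section 4 the terms $R\Box^kR$, and Section 5 the Weyl term. Section 6 contains concluding remarks.

\section{Dynamical system for higher order gravity}

In Secs.~2--4 we put $\beta=0$. The Weyl term does not contribute for isotropic metrics, so the results on isotropic perturbations hold for every $\beta$.

\subsection{Field equations}

Write $R_j=\Box^jR$, $L=f+\sum\alpha_kRR_k$ and $\Phi=f'+2\sum\alpha_kR_k$. Variation of (\ref{action}) gives \cite{Schmidt}
\begin{eqnarray}
{\cal E}_{ab}&\equiv&\Phi R_{ab}-\tfrac12Lg_{ab}-\nabla_a\nabla_b\Phi+g_{ab}\Box\Phi
-\sum_k\alpha_k\sum_{j=0}^{k-1}\nabla_aR_j\nabla_bR_{k-1-j}\nonumber\\
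&&+\tfrac12g_{ab}\sum_k\alpha_k\sum_{j=0}^{k-1}\big(\nabla^cR_j\nabla_cR_{k-1-j}+R_jR_{k-j}\big)=0.
\label{field}
\end{eqnarray}
For the metric (\ref{metric}) we have $\Box=-\partial_t^2-\theta\partial_t$ on homogeneous scalars and $R=2\dot\theta+\frac43\theta^2+|\sigma|^2$, where $|\sigma|^2=\sum\sigma_i^2$. Put $s=\Phi\sigma$ and
$$
T=\sum_k\alpha_k\sum_{j=0}^{k-1}\dot R_j\dot R_{k-1-j},\qquad
U=Rf'-f+\sum_k\alpha_k\sum_{j=0}^{k}R_jR_{k-j}.
$$
The trace-free spatial part of (\ref{field}) is $\dot s=-\theta s$, as in $f(R)$ gravity \cite{GS}. The trace and the $00$ component are
\begin{equation}
3\Box\Phi=\Phi R-2U+T,
\label{trace}
\end{equation}
\begin{equation}
{\cal C}\equiv2{\cal E}_{00}=\Phi\big(\tfrac23\theta^2-|\sigma|^2\big)+2\theta\dot\Phi-U-T=0.
\label{constraint}
\end{equation}

Let $x=(R_0,\dots,R_{n-1})$, $y=\dot x$ and $\xi=(x,y)$. Since $\Box\Phi=f''R_1-f'''\dot R^2+2\sum\alpha_kR_{k+1}$, Eq.~(\ref{trace}) can be solved for $R_n$ near $\xi=0$. We obtain the smooth system
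\begin{equation}
\left\{
\begin{array}{l}
\dot\theta=\frac12R_0-\frac23\theta^2-\frac12|s|^2/\Phi^2,\\[4pt]
\dot s=-\theta s,\\[4pt]
\dot x=y,\qquad \dot y=-\theta y-Mx+N(\xi),
\end{array}
\right.
\label{system}
\end{equation}
with $N=O(|\xi|^2)$. For $n=0$ the variable $\xi$ is absent and $R_0=0$. To describe the matrix $M$, let
$$
\varphi(x)=f''(0)x_0+2\sum_k\alpha_kx_k
$$
be the linear part of $\Phi-1$. Then $(Mx)_j=x_{j+1}$ for $j<n-1$, and the last component is fixed by $3\varphi(Mx)=x_0$. The eigenvalues of $M$ are the roots of $P$. Each has, up to a factor, just one eigenvector
\begin{equation}
e(\lambda)=3\lambda(1,\lambda,\dots,\lambda^{n-1}),\qquad \varphi(e(\lambda))=1.
\label{eigen}
\end{equation}

Conversely, any solution of (\ref{system}) defines a metric for which ${\cal E}_{ab}$ is trace-free and spatially isotropic. The identity $\nabla^a{\cal E}_{ab}=0$ then gives
\begin{equation}
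\dot{\cal C}=-\tfrac43\theta\,{\cal C}.
\label{prop}
\end{equation}
So the field equations are equivalent to (\ref{system}) on the invariant surface ${\cal C}=0$. Unless stated otherwise, a solution means a solution on this surface. Time reversal maps solutions to solutions and acts as $(\theta,s,x,y)\to(-\theta,-s,x,-y)$.

\subsection{Mean expansion rate}

Near Minkowski space $\theta$ oscillates, so we replace it by a slow variable. Define the symmetric form
$$
\langle x,x'\rangle=\tfrac32\varphi(x)\varphi(x')+\sum_k\alpha_k\sum_{j=0}^{k-1}x_jx'_{k-1-j}.
$$
From the definition of $M$,
$$
\langle x,Mx'\rangle=\tfrac12f''(0)x_0x'_0+\sum_k\alpha_k\sum_{j=0}^{k}x_jx'_{k-j},
$$
so $M$ is symmetric with respect to this form. Also $\langle y,y\rangle=\frac32\dot\varphi^2+T$ and $\langle x,Mx\rangle=U+O(|x|^3)$. The energy of the scalar modes is the quadratic form
$$
E(\xi)=\langle y,y\rangle+\langle x,Mx\rangle .
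$$

Put $p=\Phi\theta+\frac32\dot\Phi$, so that $\theta=p-\frac32\dot\varphi+O(|z|^2)$. Equations (\ref{trace})--(\ref{system}) give
\begin{eqnarray*}
{\cal C}&=&\tfrac23p^2-|s|^2-E+O(|z|^3),\\
\dot p&=&-\tfrac12\theta\dot\Phi-\Phi\big(\tfrac23\theta^2+\tfrac12|\sigma|^2\big)+U-\tfrac12T\\
&=&-\tfrac23p^2+\tfrac32p\dot\varphi-\tfrac12|s|^2+\langle x,Mx\rangle-\tfrac12\langle y,y\rangle+O(|z|^3).
\end{eqnarray*}
The derivative of $\langle x,y\rangle$ is $\langle y,y\rangle-\langle x,Mx\rangle+O(|z|^3)$. Hence the {\it mean expansion rate}
$$
\Theta=p\big(1-\tfrac32\varphi\big)+\tfrac34\langle x,y\rangle
$$
satisfies $\dot\Theta=-\frac23p^2-\frac12|s|^2+\frac14E+O(|z|^3)$. Eliminating $E$ by the constraint, we find for every small solution
\begin{eqnarray}
\theta&=&\Theta-\tfrac32\dot\varphi+O(|z|^2),\label{theta}\\
\tfrac23\Theta^2&=&|s|^2+E+O(|z|^3),\label{fried}\\
\dot\Theta&=&-\tfrac12\Theta^2-\tfrac34|s|^2+O(|z|^3).\label{ray}
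\end{eqnarray}
Nothing about the roots of $P$ was used here. From now on $|z|$ is the Euclidean norm in the local coordinates $(\Theta,s,\xi)$. It is invariant under time reversal, because $\Theta$ is odd. Below we also write
$$
u(t)=\int_0^t\Theta\,dt' .
$$

\subsection{Solutions which expand forever}

We call a solution {\it ever-expanding} if $\theta\geq0$ at all times $t\geq0$ at which it exists. Stability forces many solutions to be of this kind.

Indeed, suppose that Minkowski space is stable, and let $\delta(\varepsilon)\leq\varepsilon$ be as in the definition. Take a solution with $|z(t_0)|\geq\varepsilon$, and let $|z(t)|<\delta(\varepsilon)$ at some $t>t_0$. Then $\theta(t)\geq0$, since otherwise the reversed solution would violate stability. If moreover $|z(t_1)|<\delta(\delta(\varepsilon))$ and $\theta(t_1)>0$ at some $t_1>t_0$, then $|z|<\delta(\varepsilon)$ for all $t\geq t_1$. This proves the following.

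\medskip\noindent{\bf Lemma 1.} {\it Suppose that Minkowski space is stable, in the Bianchi I or in the isotropic class. For each $\varepsilon>0$ there is $\delta_1>0$ with the following property. If a solution of that class has $|z(t_0)|\geq\varepsilon$ and $|z(t_1)|<\delta_1$, where $t_1>t_0$, then $\theta(t_1)\geq0$. If $\theta(t_1)>0$, it is ever-expanding from $t_1$ on.}
\medskip

For the rest of this subsection {\it all roots of $P$ are real and positive}, though possibly repeated. In the linearized system $\Theta$ and $s$ are constant, $\ddot x=-Mx$ and $\theta=\Theta-\frac32\dot\varphi$. Let ${\cal K}$ be the set of data with $\frac23\Theta^2=|s|^2+E$ whose linearized solution has $\theta\geq0$ for all $t\geq0$. It is a closed cone. Let $V$ be the space of those $\xi$ for which $x$ and $y$ are linear combinations of eigenvectors of $M$. We claim that
\begin{equation}
z\in{\cal K},\quad z\neq0\quad\Longrightarrow\quad\Theta>0,\quad\xi\in V.
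\label{cone}
\end{equation}

The function $\dot\varphi$ is a finite sum of terms $ct^k\cos(mt+\gamma)$ with $m>0$, and it is bounded above by $\frac23\Theta$. A nonzero sum of cosines with positive frequencies is almost periodic and has zero mean. It therefore exceeds a positive constant at arbitrarily late times. It follows that no term with $k>0$ occurs, and that $\Theta>0$ unless $\Theta=0$ and $\dot\varphi\equiv0$. In the linearized system $x_0=-3\ddot\varphi$ and $x_{j+1}=-\ddot x_j$. So $x$ has no growing terms either, which means $\xi\in V$. Finally, $\Theta=0$ and $\dot\varphi\equiv0$ give $\xi=0$, and then $s=0$. This proves (\ref{cone}).

Now take ever-expanding solutions with $0\neq z_\nu(0)\to0$. A subsequence of $z_\nu(t)/|z_\nu(0)|$ converges on bounded time intervals to a linearized solution with data in ${\cal K}$. So for ever-expanding data ${\rm dist}(z,{\cal K})=o(|z|)$ as $z\to0$. By (\ref{cone}) and compactness of the unit sphere, there are $r_0$ and $K$ such that these data obey $|z|\leq K\Theta$ when $|z|\leq r_0$. This applies at every later time too. After shrinking $r_0$, Eq.~(\ref{ray}) gives $\dot\Theta\leq-\frac14\Theta^2$. Therefore $|z(t)|\leq K\Theta(0)$, and a solution with $|z(0)|\leq r_0/2K$ never reaches $|z|=r_0$. Enlarging $K$, we obtain the second lemma.

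\medskip\noindent{\bf Lemma 2.} {\it There are $r,K>0$ such that every ever-expanding solution with $0<|z(0)|\leq r$ exists for all $t\geq0$ and satisfies
$$
|z|\leq K\Theta,\qquad-K\Theta^2\leq\dot\Theta\leq-\tfrac14\Theta^2 .
$$
In particular $z\to0$, $u\to\infty$ and $\int_0^\infty\Theta^2dt\leq4\Theta(0)$. Moreover ${\rm dist}(z,{\cal K})=o(|z|)$ as $z\to0$, uniformly over these solutions.}
\medskip

The last tool is a version of Liouville's theorem. Let $n\geq2$. Let $d$ be the number of shear components, so that $d=2$ in the Bianchi I class and $d=0$ in the isotropic class. Suppose that a nonempty open subset ${\cal O}$ of the constraint surface consists of ever-expanding data with $0<|z|<r$. We normalize $v(0)=1$ and estimate in two ways the volume that ${\cal O}$ occupies at late times.

Only the last component of $N$ is nonzero, and for $n\geq2$ it does not depend on $y_{n-1}$. So the vector field $X$ of (\ref{system}) has divergence $-(\frac43+d+n)\theta$. By (\ref{prop}), its flow multiplies the surface measure $\mu=\delta({\cal C})\,d\theta\,ds\,d\xi$ by $v^{-(n+d)}$.

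In the convex region $|z|\leq K\Theta$, near the origin, we have $\partial{\cal C}/\partial\Theta=\frac43\Theta+O(\Theta^2)$. There the constraint surface is a graph over $(s,\xi)$, and $\Theta\mu$ is comparable to $ds\,d\xi$. Now use $u$ as time, and let $\psi_u$ be the flow of $X/\Theta$. The pairs $(X,\mu)$ and $(X/\Theta,\Theta\mu)$ have the same flux form. Hence $\psi_u$ multiplies $\Theta\mu$ by $v^{-(n+d)}$, evaluated along each orbit. By (\ref{theta}) and Lemma 2, $\ln v=u+O(1)$ uniformly. So for some $c>0$
\begin{equation}
\int_{\psi_u{\cal O}}ds\,d\xi\geq c\,e^{-(n+d)u}.
\label{lower}
\end{equation}

On the other hand $s=s(0)/v=O(e^{-u})$. Equation (\ref{ray}) gives $d\ln\Theta/du\leq-\frac12+O(\Theta)$, and $\int\Theta\,du=\int\Theta^2dt$ is bounded. Thus $\Theta=O(e^{-u/2})$. By Lemma 2, the points $e^{u/2}z$ stay in a fixed ball and approach ${\cal K}$ uniformly. Suppose that the projection of ${\cal K}$ to $\xi$-space has Lebesgue measure zero. Then the vectors $e^{u/2}\xi$ lie in shrinking neighbourhoods of a compact null set in ${\bf R}^{2n}$. The integral in (\ref{lower}) is then $O(e^{-du})\,o(e^{-nu})$, which is a contradiction. We have proved the third lemma.

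\medskip\noindent{\bf Lemma 3.} {\it Let $n\geq2$, and let the projection of ${\cal K}$ to $\xi$-space have measure zero. Then the ever-expanding data with $0<|z|<r$ contain no nonempty open subset of the constraint surface. The same holds in the isotropic class, with ${\cal K}\cap\{s=0\}$ in place of ${\cal K}$.}

\section{$f(R)$ gravity model}

\subsection{Positive squared mass}

This case is essentially known from the Einstein frame description, see \cite{Miritzis,Rendall}, and we give a short proof for completeness. Let $n=0$, or $n=1$ with $f''(0)>0$. Then $E$ is positive definite, so (\ref{fried}) gives $|z|\leq K|\Theta|$ for small $z$. In particular $\Theta$ has the sign of $p$.

Here $T=0$ and $U=Rf'-f\geq0$ near $R=0$, so the constraint reads
$$
2\theta\big(\tfrac13\Phi\theta+\dot\Phi\big)=\Phi|\sigma|^2+U\geq0 .
$$
Thus $\theta(0)>0$ implies $p(0)\geq\frac12\Phi\theta(0)>0$, and so $\Theta(0)>0$. The function $\Theta$ cannot reach zero, since that would mean $z=0$. By (\ref{ray}), $\dot\Theta\leq-\frac14\Theta^2$, and therefore
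\begin{equation}
|z(t)|\leq\frac{K\Theta(0)}{1+\Theta(0)t/4}.
\label{decay}
\end{equation}
So {\it Minkowski space is asymptotically stable in these theories.}

\subsection{Tachyonic masses}

The following argument works for every $n\geq1$. Let $P$ have a root $\lambda$ that is not real and positive. Since $P(0)=1$, the linearization of (\ref{system}) has an eigenvalue $\omega$ with $\omega^2=-\lambda$ and ${\rm Re}\,\omega>0$. Consider (\ref{system}) without the constraint. By the unstable manifold theorem \cite{Kelley}, it has a local invariant manifold tangent to the unstable subspace. Orbits on this manifold tend to zero exponentially as $t\to-\infty$, and all nonzero ones leave a fixed ball as $t$ increases.

On such an orbit $v$ has a finite positive limit as $t\to-\infty$. Since $vs$ and $v^{4/3}{\cal C}$ are constant, $s={\cal C}=0$. So these orbits are isotropic solutions of the field equations. On an eigenvector we have $\omega\theta=R_0/2\neq0$, by (\ref{eigen}). Hence $\theta$ is a nonzero linear form on the unstable subspace, and the manifold contains points with $\theta>0$ arbitrarily close to zero. So {\it if some root of $P$ is not real and positive, Minkowski space is unstable, already under isotropic perturbations.}

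\section{$f(R)+\sum\alpha_kR\Box^kR$ gravity model}

It remains to study theories in which all roots of $P$ are positive. Except in Sec.~4.3, we take $n\geq2$.

\subsection{Repeated masses}

If $P$ has a multiple root, $M$ is not diagonalizable and $V$ is a proper subspace. By (\ref{cone}), Lemma 3 applies. The system has the Kasner solution
$$
\xi=0,\qquad\theta=1/t,\qquad s=s_0/t,\qquad|s_0|^2=\tfrac23 .
$$
Suppose that Minkowski space is stable. Fix a time $t_0$ and a number $\varepsilon<|z(t_0)|$. At a sufficiently late time $t_1$ the Kasner solution has $\theta>0$ and $|z|<\min(\delta_1,r)$. These strict inequalities also hold for all nearby solutions. By Lemma 1, a whole neighbourhood of $z(t_1)$ in the constraint surface consists of ever-expanding data. This contradicts Lemma 3. So {\it Minkowski space is unstable.}

\subsection{Distinct masses}

Let the roots be $m_j^2$ with $0<m_1<\dots<m_n$. Write $x=\sum\varphi_j\,e(m_j^2)$, so that $\varphi=\sum\varphi_j$, and put $I_j=\dot\varphi_j^2+m_j^2\varphi_j^2$. The eigenvectors are orthogonal for $\langle\cdot,\cdot\rangle$. At a root $\lambda$,
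$$
\langle e(\lambda),e(\lambda)\rangle=\tfrac32\Big(1+6\sum_kk\alpha_k\lambda^{k+1}\Big)=-\tfrac32\lambda P'(\lambda).
$$
Hence
\begin{equation}
E=\tfrac32\sum_jw_jI_j,\qquad w_j=\prod_{i\neq j}\Big(1-\frac{m_j^2}{m_i^2}\Big).
\label{energy}
\end{equation}
For $n\geq2$ we have $0<w_1<1$ and $w_2<0$, so the second mode is a ghost.

The modes obey $\ddot\varphi_j+\theta\dot\varphi_j+m_j^2\varphi_j=N_j(\xi)$ with $N_j=O(|\xi|^2)$. Put $J_j=I_j+\Theta\varphi_j\dot\varphi_j$. Using (\ref{theta}) and (\ref{ray}), we find
\begin{equation}
\dot J_j=-\Theta J_j+c_j(\xi)+O(|z|^2|\xi|^2),
\label{J}
\end{equation}
where $c_j$ is the cubic part of $3\dot\varphi\dot\varphi_j^2+2\dot\varphi_jN_j$. The sum $J=\sum J_j$ is comparable to $|\xi|^2$. We also use $\Omega=3|s|^2/2\Theta^2$, which equals one on the Kasner solution.

We now perturb the Kasner solution by the ghost. Take small constants $\kappa$ and $\varepsilon$, and then $\eta\ll\varepsilon$. At $t=0$ put
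$$
\Theta=\eta,\qquad\dot\varphi_2=\kappa\eta,
$$
and let all other components of $\xi$ vanish. Solving (\ref{constraint}) for $|s|^2$ gives
\begin{equation}
\Omega(0)=1+\tfrac94|w_2|\kappa^2+O(\eta).
\label{Omega0}
\end{equation}
Also $J(0)=\kappa^2\eta^2$ and $\theta(0)=\eta(1-\frac32\kappa)+O(\eta^2)>0$.

First we follow this solution into the past. In the region $0<\Theta\leq\varepsilon$, $J\leq4\kappa^2\Theta^2$, Eq.~(\ref{fried}) gives $\Omega=1+O(\kappa^2+\varepsilon)$. Then (\ref{ray}) and (\ref{J}) give
$$
\dot\Theta=-\Theta^2\big(1+O(\kappa+\varepsilon)\big),\qquad
\dot J=-\Theta J\big(1+O(\kappa+\varepsilon)\big).
$$
Fix $\kappa$ and $\varepsilon$ so that both error terms are less than $\frac14$ in modulus. Then $J/\Theta^2$ decreases towards the past. So the solution stays in the region until, at a finite negative time, it reaches $\Theta=\varepsilon$. The value of $\varepsilon$ does not depend on $\eta$.

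Now suppose that Minkowski space is stable. For small $\eta$, Lemma 1 shows that our solution is ever-expanding. Lemma 2 then gives $|z|\leq K\Theta\leq K\eta$ for all $t\geq0$. In particular $\Omega$ is bounded and $\varphi=O(\eta)$. Put $\hat\Omega=\Omega e^{-3\varphi}$. From $\dot s=-\theta s$, (\ref{theta}) and (\ref{ray}),
$$
\frac{d}{dt}\ln\hat\Omega=-2\theta-\frac{2\dot\Theta}{\Theta}-3\dot\varphi
=\Theta\big(\hat\Omega-1+O(\eta)\big).
$$
By (\ref{Omega0}), for small $\eta$ the bracket starts above $|w_2|\kappa^2$ and stays above it. Hence $\hat\Omega\geq e^{|w_2|\kappa^2u}$. Since $u\to\infty$, this contradicts the boundedness of $\Omega$.

No condition on resonances between the masses was needed. Together with Secs.~3.2 and 4.1, this proves our first result.

\medskip\noindent{\bf Theorem 1.} {\it For $\beta=0$ and every $n\geq2$, Minkowski space is unstable under expanding Bianchi I perturbations, whatever the function $f$ and the coefficients $\alpha_k$.}

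\subsection{Solutions which tend to Minkowski space}

Instability does not prevent many solutions from approaching flat space. Let $n\geq1$, and let the masses be real, distinct and {\it non-resonant}:
\begin{equation}
m_i\neq m_j+m_k\quad\mbox{for all }i,j,k,\mbox{ including }j=k.
\label{nonres}
\end{equation}
We make one standard step of the normal form method. Under the linear flow, cubic monomials in $\dot\varphi_j\pm im_j\varphi_j$ oscillate with frequencies $\pm m_i\pm m_j\pm m_k$, and none of these vanishes. So $c_j$ is the derivative of a cubic form $b_j(\xi)$ along the linear flow. Then $\tilde J_j=J_j-b_j$ satisfies
\begin{equation}
\tilde J_j=I_j+O(|z||\xi|^2),\qquad
\frac{d}{dt}\big(e^u\tilde J_j\big)=O\big(|z|^2e^u|\xi|^2\big).
\label{Jt}
\end{equation}

Fix $A>0$ and take small data with $\Theta(0)>0$ and $E(0)>|z(0)|^2/A$. Put $I=\sum I_j$. Then $E(0)/I(0)\geq2c$ for some $c=c(A)>0$. By (\ref{fried}), there is $K_1=K_1(A)$ such that $E\geq cI$ implies $|z|\leq K_1|\Theta|$ for small $z$.

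On any initial interval where $E\geq cI$, the function $\Theta$ stays positive and obeys $\dot\Theta\leq-\frac14\Theta^2$. Hence $\int|z|^2dt\leq4K_1^2\Theta(0)$. Gronwall's inequality applied to (\ref{Jt}) gives
\begin{equation}
e^uI_j(t)=I_j(0)+O(|z(0)|)\,I(0).
\label{adiabatic}
\end{equation}
For small data this yields $E\geq\frac32cI$. By continuity, all these estimates hold for every $t\geq0$.

As in Lemma 2, $z\to0$ and $u\to\infty$. By (\ref{Jt}) the quantities $e^uI_j$ converge, and $e^uE$ has a positive limit. By (\ref{theta}), $\ln v-u$ converges, so $s=O(e^{-u})$. Then (\ref{fried}) shows that $e^u\Theta^2$ has a positive limit. Thus $s=O(\Theta^2)$, and (\ref{ray}) becomes $d(1/\Theta)/dt=\frac12+O(\Theta)$. Integrating this and using $\dot a_i/a_i=\theta/3+\sigma_i$, we arrive at the following.

\medskip\noindent{\bf Theorem 2.} {\it Let $\beta=0$, and let the masses be real, distinct and non-resonant. For each $A>0$, every solution with sufficiently small data satisfying $\Theta(0)>0$ and $E(0)>|z(0)|^2/A$ exists for all $t\geq0$ and tends to Minkowski space. As $t\to\infty$,
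$$
\Theta=\frac2t+O\Big(\frac{\ln t}{t^2}\Big),\qquad\sigma=O(t^{-2}),
$$
the quantities $t^2I_j$ converge, and each $a_i/t^{2/3}$ has a positive limit.}
\medskip

These data form an open set. Since $w_1>0$, for large $A$ it contains points arbitrarily close to zero, for example those with $s=0$ and only the first mode excited.

\subsection{Isotropic perturbations}

Let $s=0$ and $n\geq2$, and first let the masses be distinct. For data in ${\cal K}$, Eq.~(\ref{energy}) gives $\Theta=\frac32(\sum w_jI_j)^{1/2}$. Evaluate $\theta\geq0$ on the linearized solution at a time when $\dot\varphi_1=\sqrt{I_1}$. We obtain
\begin{equation}
\sqrt{I_1}-\sum_{j\geq2}\sqrt{I_j}\leq\Big(\sum_jw_jI_j\Big)^{1/2}.
\label{ineq}
\end{equation}

Suppose that (\ref{nonres}) holds, and take a solution from Theorem 2 with only the first mode excited initially. By (\ref{adiabatic}), the ratios $I_j/I_1$ with $j\geq2$ stay as small as we wish. Since $w_1<1$, the solution violates (\ref{ineq}) by a fixed relative amount at all times. If Minkowski space were stable, Lemma 1 would give $\theta\geq0$ at all late times. By Lemma 2, $z/|z|$ would then approach ${\cal K}$, which is a contradiction. So Minkowski space is unstable.

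For $n=2$ resonance can be included. Put $\rho=m_2/m_1$, so that $w_1=1-\rho^{-2}$ and $w_2=1-\rho^2$. The inequality $\sum w_jI_j\geq0$ gives $I_1\geq I_2$, so we may square (\ref{ineq}). Now
$$
\big(\sqrt{I_1}-\sqrt{I_2}\big)^2-w_1I_1-w_2I_2=\big(\rho^{-1}\sqrt{I_1}-\rho\sqrt{I_2}\big)^2 .
$$
Hence ${\cal K}\cap\{s=0\}$ projects into the null set $I_1=\rho^4I_2$, and Lemma 3 applies. By (\ref{cone}), it also applies for any $n$ when $P$ has a multiple root.

In either of these two cases, suppose that Minkowski space is asymptotically stable. Small expanding data exist: take $x=0$, $\theta>0$, and let $y_{n-1}$ be the only nonzero component of $y$, chosen so that $\dot\Phi=-\theta/3$. The resulting solution tends to zero. By Lemma 1 it has $\theta\geq0$ at late times. By Lemma 2 and (\ref{theta}), $\int\theta\,dt=\infty$, so $\theta>0$ at arbitrarily late times. As in Sec.~4.1, Lemma 1 now produces an open set of small ever-expanding data, contrary to Lemma 3. Adding Sec.~3.2, we obtain the result for isotropic perturbations.

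\medskip\noindent{\bf Theorem 3.} {\it Let $n\geq2$, and consider expanding isotropic perturbations only. Minkowski space is unstable if $P$ has a root that is not real and positive, or if the masses are real, distinct and non-resonant. It is not asymptotically stable if $n=2$ or if $P$ has a multiple root. In particular, it is never asymptotically stable in $f(R)+\alpha R\Box R$ gravity with $\alpha\neq0$.}
\medskip

To compare with (\ref{old}), restore $f'(0)$. The two squared masses are positive and distinct exactly when
$$
\alpha f'(0)<0,\qquad f'(0)f''(0)>0,\qquad3f''(0)^2+8\alpha f'(0)>0 .
$$
For $\alpha>0$ the region (\ref{old}) lies inside this one. Throughout (\ref{old}), therefore, Minkowski space is not asymptotically stable under isotropic perturbations. Except possibly at $m_2=2m_1$, it is not even stable under them.

\section{Gravity model with the Weyl term}

The case $\beta\neq0$ is elementary. Every vacuum solution of the theory $R+\beta C_{abcd}C^{abcd}$ has $R=0$, because the Bach tensor is trace-free. The other terms of (\ref{action}) are at least quadratic in $R$, so such a metric solves the full theory too. It suffices to find unstable solutions among these.

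Let products of the vectors $\sigma$ and $W$ below be taken componentwise, let a dot between vectors denote the scalar product, and let $(\cdot)^\circ$ denote subtraction of the mean of the three components. For the metric (\ref{metric}),
$$
C_{abcd}C^{abcd}=2|W|^2,\qquad W=\dot\sigma+\tfrac13\theta\sigma+2(\sigma^2)^\circ .
$$
The reduced Lagrangian is $v\,(-\frac23\theta^2+|\sigma|^2+2\beta|W|^2)$. This class of metrics, with an arbitrary lapse, is defined by invariance under spatial translations and reflections. So the reduced action gives the correct field equations \cite{Palais}. Write the conserved momentum of the anisotropy as $2vs$. Its definition and conservation, together with $R=0$, give
\begin{equation}
\left\{
\begin{array}{l}
\dot\theta=-\frac23\theta^2-\frac12|\sigma|^2,\\[4pt]
\dot\sigma=W-\frac13\theta\sigma-2(\sigma^2)^\circ,\\[4pt]
2\beta\dot W=\sigma-s-\frac43\beta\theta W+8\beta(\sigma W)^\circ,\\[4pt]
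\dot s=-\theta s.
\end{array}
\right.
\label{weyl}
\end{equation}
Variation of the lapse gives the constraint
$$
{\cal C}_W\equiv\tfrac23\theta^2+|\sigma|^2-2\sigma\cdot s-2\beta|W|^2+8\beta\,\sigma^2\cdot W=0 .
$$
Direct differentiation shows that $\dot{\cal C}_W=-\frac43\theta\,{\cal C}_W$, so the constraint is preserved.

At $t=0$ take $\theta=0$, $W=0$, $\sigma=\sigma_0$ and $s=\sigma_0/2$, where $\sigma_0\neq0$ is arbitrarily small. Then ${\cal C}_W=0$ and $\dot\theta(0)<0$. Slightly before $t=0$ the solution is expanding and has data of size $O(|\sigma_0|)$. For $t>0$ it has $\theta<0$ and $\dot\theta\leq-\frac23\theta^2$. It therefore cannot be continued for all time, and leaves every bounded set. So Minkowski space is unstable for either sign of $\beta$.

Combining this with Sec.~3 and Theorem 1, we reach the main conclusion.

\medskip\noindent{\bf Theorem 4.} {\it For the theories (\ref{action}) and expanding Bianchi I perturbations, the following statements are equivalent:
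\begin{itemize}
\item Minkowski space is stable;
\item Minkowski space is asymptotically stable;
\item $\beta=0$, all $\alpha_k$ vanish, and either the theory is General Relativity or $f'(0)f''(0)>0$.
\end{itemize}
In the stable case the perturbations obey the bound (\ref{decay}).}

\section{Conclusion}

In the family (\ref{action}), Minkowski space is stable under expanding Bianchi I perturbations exactly when the theory has neither ghosts nor tachyons. Thus the usual conditions on $f(R)$ gravity are necessary as well as sufficient, and no choice of the terms $R\Box^kR$ or of the Weyl term gives a new stable region. The instability also holds in any larger class of expanding perturbations which contains the diagonal Bianchi I metrics.

The results also show what remains true of the de Sitter limit of \cite{Tretyakov}. For $\beta=0$ and without tachyons, every small solution which expands forever does tend to Minkowski space, by Lemma 2. For generic masses an open set of solutions does so too, by Theorem 2. But a ghost allows small expanding solutions to begin contracting. Linearization at a de Sitter point, where $H$ stays positive, cannot detect this.

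Some cases are not settled here. We excluded nonlinear $f(R)$ theories with $f''(0)=0$, whose equations are singular at flat space, and terms such as $C_{abcd}\Box C^{abcd}$. For purely isotropic perturbations, Theorem 3 leaves open distinct resonant masses with $n\geq3$. For repeated masses, and for $n=2$ with $m_2=2m_1$, it excludes only asymptotic stability. We make no claim about localized, asymptotically flat perturbations, for which dispersion plays a role.

\end{document}
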